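# A short proof of the blow-up theorem for generic torus orbit closures in flag Bott manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuroki, Lee, Song and Suh proved that the closure of a generic torus orbit in the flag Bott manifold associated to a generalized Bott manifold $B$ is an iterated blow-up of $B$. We give a short proof based on LU decomposition. In suitable charts the torus acts by conjugation on unitriangular matrices, and the orbit closure is the graph of a polynomial map, so its fan can be read off directly. The same charts give the fan for every flag Bott manifold and show that flag Bott manifolds are GKM manifolds.

## 1. Known results and what is new

The closure of a generic torus orbit in the full flag manifold is the permutohedral variety (Klyachko [K]; see also [FH], [D]). This variety is an iterated blow-up of projective space (see Procesi [P]).

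Kuroki, Lee, Song and Suh extended this to towers [KLSS, Theorems 5.4 and 5.7]. Their proof has four stages.

1. They describe the tangent bundle of a flag Bott manifold using a principal connection.
2. They compute the tangent weights, as sums of matrix products over chains of indices, and then the GKM graph.
3. They get the combinatorial type of the fan from the permutohedral case and the theory of toric fibre bundles. They then verify a formula for the rays by pairing it with the weights, case by case.
4. They show that joins of fans commute with star subdivisions, and invoke the blow-up description of the permutohedral variety.

Lee and Suh [LS] computed the fan for arbitrary flag Bott manifolds by the same method, quoting the weights from [KLSS]. I know of no other proof.

**What is new here is the proof.** It uses no connection, GKM theory, toric fibre bundles or joins. It does not assume the permutohedral case, which it reproves as the case $m=1$, and it uses no lemma of [KLSS] or [LS].

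The key observation is that, on each chart, the twisting of the whole tower is absorbed by a single automorphism $\theta_w$ of the torus. The rays of the fan are values of $\theta_w$, which is given by a one-line formula. The tangent weights are computed from $\theta_w^{-1}$. In effect, the earlier proofs invert $\theta_w$ to get the weights and then invert again to get the rays. We omit both inversions.

For a single flag manifold our charts are the translated big cells, a standard tool for studying torus orbits (see [LMP, §2]). Normalizing coordinates one stage at a time is familiar from Bott towers [GK].

We use two textbook facts about an $n$-dimensional algebraic torus $H$ ([CLS, §§3.1–3.3], [O, Chapter 1]).

**(T1)** Suppose an irreducible $H$-variety is covered by invariant open sets isomorphic to $\mathbb C^n$, on each of which $H$ scales the coordinates by a basis of its character lattice. Then it is a smooth toric variety, and the maximal cones of its fan are generated by the dual bases.

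**(T2)** Let $\tau$ be a cone of a smooth fan, with primitive generators $v_1,\dots,v_s$. Blowing up the orbit closure of $\tau$ corresponds to the *star subdivision* at $\tau$. This replaces each maximal cone containing $\tau$ by the $s$ cones obtained by exchanging one $v_i$ for $v_1+\dots+v_s$.

## 2. Definitions and statements

Fix positive integers $n_1,\dots,n_m$. Put $r_j=n_j+1$, $n=\sum_j n_j$ and $[r]=\{1,\dots,r\}$. In $G=\prod_{j=1}^m \mathrm{GL}_{r_j}(\mathbb C)$, consider the subgroups of tuples all of whose blocks are

- upper triangular ($U$),
- lower triangular with unit diagonal ($L$),
- diagonal ($D$),
- scalar ($Z$),
- permutation matrices ($W$).

For $t\in D$, write $t_{j,k}$ for the $k$th diagonal entry of $t_j$. For $w\in W$, the matrix $w_j$ has its ones in the positions $(w_j(i),i)$.

### Flag Bott manifolds

Given integer $r_j\times r_\ell$ matrices $A^{(j)}_\ell$ for $\ell<j$, define a homomorphism $\lambda\colon U\to D$ by
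$$
\lambda(b)_{j,k}=\prod_{\ell<j}\ \prod_{i=1}^{r_\ell}\big((b_\ell)_{ii}\big)^{A^{(j)}_\ell(k,i)}.
$$
Note that **$\lambda(b)_j$ depends only on $b_1,\dots,b_{j-1}$**. The *flag Bott manifold* $F$ is the quotient of $G$ by the right $U$-action
$$
g*b=\lambda(b)^{-1}gb .
$$

Forgetting the last block exhibits $F$ as the full flag bundle of a sum of line bundles over the previous stage. These are the line bundles attached to the characters $\lambda(\cdot)_{m,k}$. Hence $F$ is a smooth projective variety. Every tower of such flag bundles has this form. Indeed, the Picard group of a flag bundle is generated by that of the base and by the successive quotients of the tautological flag, and these quotients are attached to the characters $(b_\ell)_{ii}$.

The torus $D$ acts on $F$ by left multiplication. The *canonical torus* is
$$
H=\{h\in D: h_{j,r_j}=1\text{ for all }j\}\cong(\mathbb C^*)^n .
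$$

For nonempty $S\subseteq[r_j]$, let $p_S(g_j)$ be the minor of $g_j$ in the rows $S$ and the first $|S|$ columns. The actions of $D$ and $U$ multiply it by nonzero scalars. A point $[g]\in F$ is *generic* if all the $p_S(g_j)$ are nonzero.

Let $N$ be the cocharacter lattice of $H$, with standard basis $\varepsilon_{j,k}$ ($k\le n_j$). Define further vectors $\alpha_{\ell,i}$ and $\varepsilon_{\ell,r_\ell}$ in $N$, by descending induction on $\ell$, through
$$
\alpha_{\ell,i}=\sum_{j>\ell}\sum_{k=1}^{r_j}A^{(j)}_\ell(k,i)\,\varepsilon_{j,k},
\qquad
\sum_{k=1}^{r_\ell}\varepsilon_{\ell,k}=\sum_{i=1}^{r_\ell}\alpha_{\ell,i}. \tag{1}
$$
For $\emptyset\ne S\subsetneq[r_\ell]$, put
$$
u^\ell_S=\sum_{k\in S}\varepsilon_{\ell,k}-\sum_{i>r_\ell-|S|}\alpha_{\ell,i}. \tag{2}
$$

**Theorem A.** *Let $x$ be a generic point of a flag Bott manifold $F$. Then $X=\overline{Hx}$ is a smooth projective toric variety with torus $H$. The vectors $u^\ell_S$ are pairwise distinct and are the primitive ray generators of its fan. The maximal cones are*
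$$
\operatorname{Cone}\big(u^\ell_{S^\ell_p}:\ 1\le \ell\le m,\ 1\le p\le n_\ell\big),
$$
*one for each choice of chains $\emptyset\ne S^\ell_1\subsetneq\dots\subsetneq S^\ell_{n_\ell}\subsetneq[r_\ell]$, $1\le\ell\le m$.*

### Generalized Bott manifolds

Take integers $a^j_{k,\ell}$ for $\ell<j$ and $k\le n_j$, and put $a^j_{r_j,\ell}=0$. The *generalized Bott manifold* $B=B_m$ is the top of the tower
$$
B_j=\mathbb P\Big(\bigoplus_{k=1}^{r_j}\bigotimes_{\ell<j}\eta_\ell^{\otimes a^j_{k,\ell}}\Big)\longrightarrow B_{j-1},
$$
where $B_0$ is a point and $\eta_\ell$ is the pulled-back tautological line bundle of $B_\ell$. In homogeneous coordinates, $B$ is the quotient of $\prod_j(\mathbb C^{r_j}\setminus\{0\})$ by $(\mathbb C^*)^m$, where $\mu\in(\mathbb C^*)^m$ acts by
$$
z_{j,k}\longmapsto \mu_j\prod_{\ell<j}\mu_\ell^{-a^j_{k,\ell}}\cdot z_{j,k}.
$$
The torus $H$ acts by scaling the coordinates. For $\emptyset\neq S\subsetneq[r_\ell]$, the equations $z_{\ell,k}=0$ ($k\in S$) define an invariant submanifold $Y_{\ell,S}\subset B$.

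The *associated* flag Bott manifold has $A^{(j)}_\ell(k,1)=a^j_{k,\ell}$ and all other columns zero. Taking the first column of each $g_j$ defines an $H$-equivariant morphism $q\colon F\to B$. In this case $\alpha_{\ell,i}=0$ for $i\ge2$, so (2) becomes
$$
u^\ell_S=\sum_{k\in S}\varepsilon_{\ell,k}. \tag{3}
$$
When $r_\ell\in S$, relation (1) rewrites this as
$$
u^\ell_S=-\sum_{k\notin S}\varepsilon_{\ell,k}+\sum_{j>\ell}\sum_{k\le n_j}a^j_{k,\ell}\,\varepsilon_{j,k}.
$$
Thus Theorem A contains [KLSS, Theorem 5.4]. The next statement is the main theorem [KLSS, Theorem 5.7], with the blow-down map identified.

**Theorem B.** *Let $F$ be associated to $B$, and let $X\subset F$ be the closure of a generic $H$-orbit. The fan of $X$ is obtained from the fan of $B$ by star subdivisions at the cones*
$$
\tau_{\ell,S}=\operatorname{Cone}(\varepsilon_{\ell,k}:k\in S),\qquad \emptyset\ne S\subsetneq[r_\ell],
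$$
*taken in increasing order of $\ell$ and, for each $\ell$, in decreasing order of $|S|$. The map $q|_X\colon X\to B$ is the composite of the blow-ups along the strict transforms of the $Y_{\ell,S}$, in this order.*

## 3. The charts

For $w\in W$, define the $D$-invariant open set
$$
\Omega_w=\{[g]\in F:\ p_{w_j([d])}(g_j)\ne0\text{ for all }j,d\}.
$$
The condition says that all leading principal minors of each $w_j^{-1}g_j$ are nonzero. Every invertible matrix has this property after a permutation of its rows, so the $\Omega_w$ cover $F$. A generic point lies in all of them.

Let $e_{j,k}$ ($k\le r_j$) be the standard cocharacters of $D$. We use the same letter for a homomorphism of tori and for its map on cocharacters.

**Lemma.** *Let $w\in W$.*

*(a) The map $v\mapsto[wv]$ is an isomorphism $L\to\Omega_w$.*

*(b) There is an isomorphism $\psi_w\colon D/Z\to H$ such that*
$$
\psi_w(t)\cdot[wv]=[w\,tvt^{-1}]\qquad(t\in D,\ v\in L), \tag{4}
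$$
$$
\psi_w(e_{\ell,i})=\varepsilon_{\ell,w_\ell(i)}-\alpha_{\ell,i}. \tag{5}
$$

*Proof.* (a) Given $[g]\in\Omega_w$, we solve $g*b=wv$ for $b\in U$ and $v\in L$. Block $j$ of this equation is
$$
w_j^{-1}\lambda(b)_j^{-1}g_j=v_jb_j^{-1}.
$$
The left side is known once $b_1,\dots,b_{j-1}$ are known, and its leading principal minors are nonzero. So LU decomposition determines $v_j$ and $b_j$ uniquely, for $j=1,\dots,m$ in turn, as regular functions of $g$. By uniqueness, $v$ depends only on $[g]$. This gives the inverse morphism.

(b) Define $\theta_w\colon D\to D$ by $\theta_w(t)=\lambda(t)^{-1}wtw^{-1}$. Then
$$
\theta_w(t)\,wv=\lambda(t)^{-1}wtv=(w\,tvt^{-1})*t. \tag{6}
$$
On cocharacters,
$$
\theta_w(e_{\ell,i})=e_{\ell,w_\ell(i)}-\sum_{j>\ell}\sum_kA^{(j)}_\ell(k,i)\,e_{j,k}. \tag{7}
$$
This map is block triangular with permutation matrices on the diagonal, so $\theta_w$ is an automorphism of $D$.

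It remains to pass from $D$ to $H$. The subtorus $K=\theta_w(Z)$ does not depend on $w$, and by (6) it acts trivially on $F$. Its cocharacter lattice has the basis
$$
\kappa_\ell=\theta_w\Big(\sum_ie_{\ell,i}\Big)=\sum_ke_{\ell,k}+(\text{terms in later blocks}).
$$
These vectors, together with the $e_{j,k}$ for $k\le n_j$, form a basis of the cocharacter lattice of $D$. Hence $D=H\times K$.

The projection $\pi\colon D\to H$ sends every $e_{j,k}$ to $\varepsilon_{j,k}$, because the equations $\pi(\kappa_\ell)=0$ are exactly the relations (1). Now $\pi\circ\theta_w$ induces an isomorphism $\psi_w\colon D/Z\to H$, and (6) and (7) give (4) and (5). ∎

## 4. Proof of Theorem A

Fix $w\in W$. Since $x$ is generic, we can write $x=[wc]$ with $c\in L$. The subdiagonal entry $(c_j)_{d+1,d}$ equals the minor of $c_j$ in the rows $1,\dots,d-1,d+1$ and the first $d$ columns. Up to sign, this is one of the minors $p_S(w_jc_j)$. So **all subdiagonal entries of $c$ are nonzero**.

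The characters $y_{j,d}=t_{j,d+1}/t_{j,d}$ ($d\le n_j$) identify $D/Z$ with $(\mathbb C^*)^n$. By (4), the orbit $Hx\subset\Omega_w\cong L$ consists of the points $v$ with
$$
(v_j)_{ik}=(c_j)_{ik}\;y_{j,k}\,y_{j,k+1}\cdots y_{j,i-1}\qquad(i>k), \tag{8}
$$
as $y$ ranges over $(\mathbb C^*)^n$.

Now let $y$ range over all of $\mathbb C^n$. The subdiagonal entries in (8) are nonzero multiples of the $y_{j,d}$, and the other entries are polynomials in them. So (8) parametrizes the graph of a polynomial map. This graph is a closed copy of $\mathbb C^n$ in $L$, and the orbit is dense in it. Therefore
$$
X\cap\Omega_w\cong\mathbb C^n,
$$
and $\psi_w(t)$ scales the coordinates by the characters $y_{j,d}(t)$.

The basis dual to the $y_{\ell,d}$ consists of the classes of $e_{\ell,d+1}+\dots+e_{\ell,r_\ell}$. By (5),
$$
\psi_w(e_{\ell,d+1}+\dots+e_{\ell,r_\ell})=u^\ell_S,\qquad S=w_\ell(\{d+1,\dots,r_\ell\}).
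$$
As $d$ varies, these sets form a maximal chain of nonempty proper subsets of $[r_\ell]$. Each such chain comes from exactly one $w_\ell$. By (T1), $X$ is a smooth toric variety with the stated maximal cones. It is projective because it is closed in $F$.

Finally, expand $u^\ell_S$ in the standard basis of $N$. Its first nonzero block is block $\ell$. That block equals $\sum_{k\in S}\varepsilon_{\ell,k}$ if $r_\ell\notin S$, and $-\sum_{k\notin S}\varepsilon_{\ell,k}$ otherwise. So $u^\ell_S$ determines $(\ell,S)$. ∎

## 5. Proof of Theorem B

**The fan of $B$.** This fan is well known, but the same charts give it at once. Let $V_w\subset B$ be the open set where $z_{j,w_j(1)}\ne0$ for all $j$. These sets cover $B$. Choosing $\mu_1,\dots,\mu_m$ in turn, we see that each point of $V_w$ has a unique representative with all $z_{j,w_j(1)}=1$. The remaining coordinates $z_{j,w_j(i)}$ ($i\ge2$) identify $V_w$ with $\mathbb C^n$.

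The point $q[wv]$ has coordinates $(v_j)_{i1}$. So by (4), $\psi_w(t)$ scales them by $t_{j,i}/t_{j,1}$. The dual basis consists of the classes of $e_{j,i}$ ($i\ge2$), and (5) sends these to $\varepsilon_{j,w_j(i)}$. By (T1), the maximal cones of $B$ are generated by all the $\varepsilon_{j,k}$ except one from each block. In these coordinates the orbit closure of $\tau_{\ell,S}$ is $Y_{\ell,S}$.

**The subdivisions.** For $1\le s\le n_\ell$, a *list of level $s$* in block $\ell$ is a set of vectors
$$
\{\varepsilon_{\ell,k}:k\in S_s\}\cup\{u^\ell_{S_{s+1}},\dots,u^\ell_{S_{n_\ell}}\}, \tag{9}
$$
where $S_s\subset\dots\subset S_{n_\ell}\subset[r_\ell]$ and $|S_p|=p$. Let $\Sigma(s_1,\dots,s_m)$ be the set of cones generated by one list of level $s_j$ from each block $j$.

We have just shown that $\Sigma(n_1,\dots,n_m)$ is the set of maximal cones of $B$. Since $\varepsilon_{\ell,k}=u^\ell_{\{k\}}$, Theorem A says that $\Sigma(1,\dots,1)$ is the set of maximal cones of $X$.

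Suppose we have reached a smooth fan with maximal cones $\Sigma(s_1,\dots,s_m)$, and that $s=s_\ell\ge2$. A cone whose list in block $\ell$ is (9) has exactly one face $\tau_{\ell,S}$ with $|S|=s$, namely $\tau_{\ell,S_s}$. By (3), subdividing at this face exchanges one generator $\varepsilon_{\ell,k}$, $k\in S_s$, for $u^\ell_{S_s}$, in all $s$ possible ways. The results are exactly the lists of level $s-1$ that extend the given chain, with $S_{s-1}=S_s\setminus\{k\}$.

The new cones have only $s-1$ generators of the form $\varepsilon_{\ell,k}$, so the other subdivisions with $|S|=s$ leave them alone. Hence subdividing at all $\tau_{\ell,S}$ with $|S|=s$, in any order, lowers $s_\ell$ by one. Subdivisions with $|S|=1$ change nothing. The prescribed sequence therefore leads from $\Sigma(n_1,\dots,n_m)$ to $\Sigma(1,\dots,1)$, which proves the statement about fans.

**The map.** By (T2), $X$ is the corresponding iterated blow-up of $B$. Each $\tau_{\ell,S}$ remains a cone until its turn comes, so the earlier blow-ups are isomorphisms over its affine chart. Its orbit closure at that stage is therefore the strict transform of $Y_{\ell,S}$.

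All homogeneous coordinates of $q(x)$ are nonzero, so we may take $x$ and $q(x)$ as base points of the dense orbits. Then both the blow-down and $q|_X$ send $hx$ to $h\,q(x)$ for all $h\in H$. They agree on a dense set, so they are equal. ∎

## 6. The GKM theorem

The other theorem in the introduction of [KLSS] was not needed above. It also follows from the Lemma.

**Theorem C** ([KLSS, Theorem 3.6]). *Every flag Bott manifold $F$ is a GKM manifold for the compact torus $T\subset H$. That is, $T$ acts effectively, preserves an almost complex structure, has finitely many fixed points, and has pairwise linearly independent tangent weights at each of them.*

*Proof.* The action is holomorphic. Identify $H$ with $D/Z$ by $\psi_w$. By (4), the action on the affine space $\Omega_w\cong L$ is linear, with weights $t_{j,i}/t_{j,k}$ for $i>k$. These weights generate the character lattice, so the action is effective. They are nontrivial, so $[w]$ is the only fixed point in $\Omega_w$. They are pairwise linearly independent, since different weights involve different pairs of coordinates. Finally, the finitely many $\Omega_w$ cover $F$. ∎

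**Remark 1 (the weights).** Write (7) as $\theta_w=w-A$, where $A$ is the strictly block lower triangular matrix with blocks $A^{(j)}_\ell$. Then
$$
\theta_w^{-1}=\sum_{p=0}^{m-1}(w^{-1}A)^p\,w^{-1}.
$$
The tangent weights at $[w]$ are the differences of rows $(j,i)$ and $(j,k)$ of this matrix, for $i>k$, restricted to $H$. Its off-diagonal blocks are the sums over chains $X^{(j)}_\ell$ of [KLSS, Proposition 3.5]. This is the inversion that the proofs of Theorems A and B avoid.

**Remark 2 (comparison with [LS]).** When the last row of every $A^{(j)}_\ell$ is zero, (1) and (2) give the ray formula of [LS]. Any tower can be presented in this way, by tensoring each vector bundle with a line bundle. The formula in the arXiv version of [LS] sets $\varepsilon_{j,r_j}=0$ and should be read with this normalization. Formula (2) does not require it.
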